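\documentclass[10pt,twoside]{article}

\usepackage{amsmath,amssymb}

\def\itemn#1{\item[\hspace{0.6mm} {\rm (#1)}]}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}}
\def\C{\mathbb{C}} \def\F{\mathbb{F}} \def\PP{\mathbb{P}}
\def\Yb{\overline{Y}} \def\Qb{\overline{\Q}} \def\clH{{\cal H}} \def\clO{{\cal O}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\newtheorem{definition}{Definition}[section]
\newenvironment{defi}{\begin{definition} \rm}{\end{definition}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{remarks}[definition]{Remarks}
\newenvironment{remas}{\begin{remarks} \rm}{\end{remarks}}
\newtheorem{example}[definition]{Example}
\newenvironment{exam}{\begin{example} \rm}{\end{example}}
\newtheorem{examples}[definition]{Examples}
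\newenvironment{exams}{\begin{examples} \rm}{\end{examples}}
\newenvironment{proo}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{5mm}}

\begin{document}

\begin{center}
{\bf \Large A note on real points of smooth schemes over the integers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\vspace{7mm}\par

\footnotesize
\noindent {\bf Abstract}: we prove that a smooth projective scheme over $\Z$ of relative
dimension at most $4$, whose fibre at $2$ has no Hodge cohomology off the diagonal,
has points in every completion of $\Q$ and is maximal as a real variety.
The bound on the dimension is sharp.
\normalsize

\section{Introduction}

Smoothness over the whole of $\Spec\Z$ is a severe constraint on a proper scheme.
In relative dimension $0$ the only connected example is $\Spec\Z$, by Minkowski's
theorem, and in relative dimension $1$ it is $\PP^1$, by the theorem of Abrashkin and
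Fontaine. Poonen asked whether every nonempty smooth proper $\Z$-scheme has a section.
Buzzard answered with the quadric of the lattice $E_8$, which has relative dimension
$6$ and no real point \cite{MO1}. The lattice $E_7$ gives an example of relative
dimension $5$, and so do suitable flag varieties of the compact form of $G_2$, one of
the groups over $\Z$ studied by Gross \cite{Gr}. It was then asked how small the
dimension of such an example can be \cite{MO2}. In all the examples that we know of,
the reason why there is no section is that there is no real point.

The existing restrictions in low dimension are of a different kind. Fontaine \cite{Fo}
and Abrashkin \cite{Ab} proved that the Hodge numbers $h^{i,j}$ of the generic fibre
vanish for $i\ne j$ and $i+j\le 3$. Schr\"oer \cite{Sc} excluded Enriques surfaces.
Bernasconi-Martin-Patakfalvi \cite{BMP} treat surfaces of negative Kodaira dimension,
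Ito-Kanemitsu-Takamatsu-Tanaka \cite{IKTT} construct a Fano threefold of genus $12$ over
$\Z$, and Chenevier \cite{Ch} gives conditional bounds for hypersurfaces. We know of no
general result on real points in dimension $3$ or $4$. Note that the Galois
representations on the cohomology groups cannot decide the matter, since they are
the same for a pointless conic and for $\PP^1$.

In this note we determine the smallest dimension without real points for the smooth
projective $\Z$-schemes $X$ such that $H^j(X_{\F_2},\Omega^i)=0$ for all $i\ne j$.
This class contains the examples above. It contains every $X$ whose complex fibre
is cellular, or is a stably rational threefold. The answer is $5$. In relative
dimension at most $4$ the real locus is nonempty, and is even as large as the
Smith-Thom inequality allows. In relative dimension $5$, a scheme without real points
has the Betti numbers of a quadric. Two things are left open~: we do not remove
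the hypothesis on the fibre at $2$, and we obtain points over all completions of $\Q$
but not a section.

Section 2 collects the consequences of the hypothesis and the results that we quote.
In section 3 we lift cohomology classes of the geometric fibre in two ways, integrally
over $\Z_2$ and rationally over $\Z[1/2]$. The two lifts agree, by the
Lefschetz argument of Blanchard and Deligne \cite{De}, and the reciprocity law for
the Brauer group then removes the first obstruction at the real place.
The main theorem, \ref{main}, is deduced in section 4.

\par\vspace{2mm}\par

\noindent \emph{Notations}.
Throughout, $X$ is a nonempty connected scheme, smooth and projective over $\Z$, of
relative dimension $d$. Its fibres are geometrically connected, by Minkowski's theorem
applied to the Stein factorization. We put $Y=X_{\F_2}$ and $\Yb=X_{\overline{\F}_2}$,
and we fix embeddings of $\Qb$ in $\Qb_2$ and in $\C$. Cohomology of schemes is \'etale
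cohomology. The letters $M,N$ denote powers of $2$, and cohomology with coefficients
in $\Z_2(i)$ is the inverse limit of cohomology with coefficients in $\Z/M(i)$. We put
$$
A^i=H^{2i}(X_{\Qb},\Z_2(i))
$$
and we write $h$ for the first Chern class of a fixed ample line bundle on $X$.

\section{Preliminaries}

\begin{defi}
We say that $X$ is \emph{diagonal at $2$} if $H^j(Y,\Omega^i_Y)=0$ for all $i\ne j$.
We then put $\beta_i=\dim H^i(Y,\Omega^i_Y)$.
\end{defi}

In this section and the next one, $X$ is assumed to be diagonal at $2$. Its dimension
is arbitrary.

\begin{lemm} \label{betti}
The cohomology of $X_{\Qb}$ with coefficients in $\Z/M$ vanishes in odd degrees.
The module $A^i$ is free of rank $\beta_i$, and $H^{2i}(X_{\Qb},\Z/M(i))=A^i/M$.
\end{lemm}

\begin{proo}
The perfect complex $R\Gamma(X_{\Z_2},\Omega^i)$ is concentrated in degree $i$ modulo $2$,
so it is a free module of rank $\beta_i$ placed in degree $i$. Hence the generic
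fibre has Betti numbers $b_{2i}=\beta_i$. By \cite{BMS}, th.~1.1, we have
$\dim H^n(X_{\Qb},\F_2)\le \dim H^n_{\rm dR}(Y)$ for all $n$, and the right-hand side
is zero for $n$ odd. The rest follows from the universal coefficient theorem.
\end{proo}

Let $B^i\subset Z^i\subset\Omega^i$ be the sheaves of exact and of closed forms, on $Y$
or on $\Yb$, and let $\nu^i$ be the sheaf of logarithmic forms. All these sheaves are
zero for $i<0$. If $C$ is the Cartier operator, we have exact sequences of \'etale
sheaves (\cite{Il}, chap.~0, \S2)
\begin{equation} \label{cartier}
0\to Z^i\to\Omega^i\to B^{i+1}\to 0, \qquad\qquad
0\to B^i\to Z^i\stackrel{C}{\longrightarrow}\Omega^i\to 0,
\end{equation}
\begin{equation} \label{log}
0\to\nu^i\to Z^i\stackrel{1-C}{\longrightarrow}\Omega^i\to 0.
\end{equation}

\begin{lemm} \label{ordinary}
The group $H^j(\Yb,\nu^i)$ is zero for $j\ne i$, and has dimension $\beta_i$ over $\F_2$
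for $j=i$.
\end{lemm}

\begin{proo}
We first check that the sheaves $B^i$ have no cohomology on $\Yb$, using (\ref{cartier}).

We have $H^j(B^i)=0$ for $j\ge i$, by ascending induction from $B^0=0$. Indeed, if this
holds for $i$ and if $j\ge i+1$, then $H^{j+1}(Z^i)=0$ by the second sequence.
As $H^j(\Omega^i)=0$, the first sequence gives $H^j(B^{i+1})=0$.

We have $H^j(B^i)=0$ for $j<i$, by descending induction from $B^{d+1}=0$. Indeed, if this
holds for $i+1$ and if $j<i$, then $H^j(Z^i)=0$ by the first sequence.
As $H^{j-1}(\Omega^i)=0$, the second sequence gives $H^j(B^i)=0$.

Thus the inclusion and $C$ both induce bijections $H^j(Z^i)\to H^j(\Omega^i)$. One is
linear and the other is semilinear for the inverse of Frobenius. Over $\overline{\F}_2$
their difference is therefore surjective, and its kernel is an $\F_2$-form of
$H^j(Z^i)$. We conclude by (\ref{log}).
\end{proo}

We now state the three groups of results on which the proof relies.

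\begin{trivlist}
\itemn{A} \emph{Syntomic complexes} (\cite{BL}, \S8, and \cite{BM}, \S1 and th.~1.8~;
see also \cite{Sa}). Let $T$ be a smooth $\Z_2$-scheme and $j:T_{\Q_2}\to T$ the inclusion.
There are complexes of \'etale sheaves $\Z/M(i)$ on $T$, for $i\ge 0$, with exact triangles
$\Z/M(i)\to\Z/MN(i)\to\Z/N(i)$, with products, and with first Chern classes in
$H^2(T,\Z/M(1))$. There are maps $\Z/M(i)\to Rj_*\mu_M^{\otimes i}$ compatible with these
structures, which are isomorphisms on the generic fibre. The cohomology sheaf
$\clH^b(\Z/M(i))$ is zero for $b>i$, and is $R^bj_*\mu_M^{\otimes i}$ for $b<i$. For $b=i$
it is the subsheaf of $R^ij_*\mu_M^{\otimes i}$ generated by the symbols of units of
$\clO_T$.

\itemn{B} \emph{Vanishing cycles} (\cite{BK}, th.~1.4 and cor.~1.4.1, with $p=2$ and
$e=1$). For $T=X_{\Z_2}$, let $\Psi^b$ be the restriction of $R^bj_*\Z/2$ to $Y$.
There is an exact sequence
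\begin{equation} \label{bk}
0\to\Omega^{b-1}\to\Psi^b\to\nu^b\oplus\nu^{b-1}\to 0.
\end{equation}
The first map sends $x\,d\!\log y_1\wedge\dots\wedge d\!\log y_{b-1}$ to the symbol
$\{1+2\tilde x,\tilde y_1,\dots,\tilde y_{b-1}\}$, where tildes denote lifts. The second
sends a symbol of units $\{\tilde y_1,\dots,\tilde y_b\}$ to
$(d\!\log y_1\wedge\dots\wedge d\!\log y_b,0)$. So the subsheaf $\Phi^b\subset\Psi^b$
generated by the symbols of units is an extension
\begin{equation} \label{bkunit}
0\to\Omega^{b-1}\to\Phi^b\to\nu^b\to 0.
\end{equation}

\itemn{C} \emph{Class field theory} (\cite{Mi}, I.4.10 and II, \S2). Let $U=\Spec\Z[1/2]$.
For a finite locally constant sheaf $F$ of $2$-power order on $U$, the groups $H^a(U,F)$
are finite, and $H^a(U,F)\simeq H^a(\R,F)$ for $a\ge 3$. The group $\Br(U)$ has order $2$,
and its generator is ramified exactly at $2$ and at infinity. Since $\Pic(U)=0$, it follows
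that $H^2(U,\mu_M)=\Br(U)[M]$ injects into $H^2(\Q_2,\mu_M)=\Z/M$, and that
$H^2(U,\Z_2(1))=0$.
\end{trivlist}

\section{Lifting cohomology classes}

We begin over $\Z_2$, where every class of the geometric fibre has exactly one lift.

\begin{prop} \label{local}
The Galois group of $\Q$ acts trivially on $A^i$. For all $i\ge 0$ and all $M$, the
restriction map $H^{2i}(X_{\Z_2},\Z/M(i))\to A^i/M$ is bijective.
\end{prop}

\begin{proo}
Let $V$ be the strict henselization of $\Z_2$ and $L$ its fraction field. By
lemma~\ref{ordinary} and the sequences (\ref{bk}) and (\ref{bkunit}), the groups
$H^a(\Yb,\Phi^b)$ and $H^a(\Yb,\Psi^b)$ vanish unless $a=b-1$ or $a=b$, and
$$
H^b(\Yb,\Phi^b)\simeq H^b(\Yb,\Psi^b)\simeq H^b(\Yb,\nu^b).
$$
Proper base change gives two spectral sequences, with a map from the first to the second~:
$$
H^a(\Yb,\clH^b(\Z/2(i)))\Rightarrow H^{a+b}(X_V,\Z/2(i)),
\qquad
H^a(\Yb,\Psi^b)\Rightarrow H^{a+b}(X_L,\Z/2).
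$$
By (A), the sheaves in the first one are $\Psi^b$ for $b<i$, then $\Phi^i$, then zero.
In both of them the nonzero terms have $a-b\in\{-1,0\}$. A differential raises $a-b$ by
at least $3$, so both degenerate. We obtain
$$
H^{2i+1}(X_V,\Z/2(i))=0, \qquad H^{2i}(X_V,\Z/2(i))\simeq H^{2i}(X_L,\Z/2),
$$
and the last group has dimension $\beta_i$. The field $L$ has cohomological dimension $1$
and the geometric cohomology is even, so this group injects into $A^i/2$.
By lemma~\ref{betti} it is equal to $A^i/2$.

Now use the triangles of (A) and induction on $M$. We find that $H^{2i+1}(X_V,\Z/M(i))=0$,
so that $H^{2i}(X_V,\Z/M(i))$ maps onto $H^{2i}(X_V,\Z/2(i))$, and also that
$H^{2i}(X_V,\Z/M(i))$ has order at most $M^{\beta_i}$. The map
\begin{equation} \label{strict}
H^{2i}(X_V,\Z/M(i))\to A^i/M
\end{equation}
is then surjective by Nakayama's lemma, and bijective by counting. In particular the
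inertia group at $2$ acts trivially on $A^i$. The inertia groups at odd primes do too, by
smooth and proper base change. By Minkowski's theorem the whole Galois group acts trivially.

It follows that Frobenius acts trivially on the source of (\ref{strict}). The group
$\widehat{\Z}$ has cohomological dimension $1$, so the Hochschild-Serre spectral sequence
shows that $H^{2i}(X_{\Z_2},\Z/M(i))\to A^i/M$ is surjective. It remains to see that its
source has order at most $M^{\beta_i}$, and by the triangles of (A) we may take $M=2$.
The group $H^a(Y,\clH^b(\Z/2(i)))$ vanishes unless $b\le i$ and $a\le b+1$, so the only
term of total degree $2i$ is $H^i(Y,\Phi^i)$. This group injects into $H^i(Y,\nu^i)$
because $H^i(Y,\Omega^{i-1})=0$. In turn $H^i(Y,\nu^i)$ injects into $H^i(\Yb,\nu^i)$ because
$H^{i-1}(\Yb,\nu^i)=0$. So its dimension is at most $\beta_i$.
\end{proo}

The field $\Q_2$ has cohomological dimension $2$, and $H^2(\Q_2,\Z_2(1))=\Z_2$. Hence the
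Hochschild-Serre spectral sequence gives exact sequences
\begin{equation} \label{q2}
0\to A^{i-1}\to H^{2i}(X_{\Q_2},\Z_2(i))\to A^i\to 0
\end{equation}
which are compatible with multiplication by $h$. Note that the middle term has no torsion.
We invert the bijections of proposition~\ref{local}, restrict to the generic fibre and pass
to the limit over $M$. This defines a section
$$
s:A^i\to H^{2i}(X_{\Q_2},\Z_2(i))
$$
of (\ref{q2}). It commutes with multiplication by $h$, because $h$ comes from $X_{\Z_2}$
and lifts to $X_{\Z_2}$ are unique.

We turn to the morphism $f:X_U\to U$. By lemma~\ref{betti} and proposition~\ref{local},
the sheaf $R^bf_*\Z/M(i)$ is zero for $b$ odd, and is $A^k\otimes\Z/M(i-k)$ for $b=2k$.

\begin{lemm} \label{agree}
The map $H^{2i}(X_U,\Z_2(i))\to A^i$ becomes bijective after tensoring with $\Q$.
If $z\in H^{2i}(X_U,\Z_2(i))$ has image $x\in A^i$, then the restriction of $z$ to
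$X_{\Q_2}$ is $s(x)$.
\end{lemm}

\begin{proo}
The Leray spectral sequences of $f$ with coefficients $\Z/M(i)$ have finite terms, so
their inverse limit is a spectral sequence converging to $H^*(X_U,\Z_2(i))$. By (C), its
terms $E_2^{a,b}$ with $a\ge 3$ are killed by $2$, and
$E_2^{2,2i-2}=A^{i-1}\otimes H^2(U,\Z_2(1))=0$. The odd rows are zero. This proves the
first assertion.

Inverting this rational bijection and restricting to $X_{\Q_2}$, we get a second section
$t$ of the sequence (\ref{q2}) tensored with $\Q$. It also commutes with $h$. The
differences $\delta=t-s$ are therefore maps $A^i\otimes\Q\to A^{i-1}\otimes\Q$ which
commute with $h$. Let $x\in A^i\otimes\Q$ be primitive, with $2i\le d$. From
$h^{d-2i+1}x=0$ we get $h^{d-2i+1}\delta(x)=0$. By the hard Lefschetz theorem,
$h^{d-2i+2}$ is injective on $A^{i-1}\otimes\Q$, so $\delta(x)=0$. The Lefschetz
decomposition now gives $\delta=0$. Since the middle term of (\ref{q2}) has no torsion,
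the second assertion follows.
\end{proo}

\begin{prop} \label{global}
In the Leray spectral sequence of $f:X_U\to U$ with coefficients $\Z/2$, the differential
$$
d_3:A^i/2\to A^{i-1}\otimes H^3(U,\Z/2)
$$
is zero for all $i$.
\end{prop}

\begin{proo}
Fix $i\ge 1$ and put $K_M=\tau_{\ge 2i-2}Rf_*\Z/M(i)$. For $S=U$ or $S=\Spec\Q_2$ we have an
exact sequence
$$
0\to A^{i-1}\otimes H^2(S,\mu_M)\to H^{2i}(S,K_M)\to A^i/M
\stackrel{d_3}{\longrightarrow} A^{i-1}\otimes H^3(S,\mu_M).
$$
Comparing the two sequences and using (C), we see that the restriction map
\begin{equation} \label{inj}
H^{2i}(U,K_M)\to H^{2i}(\Q_2,K_M)
\end{equation}
is injective.

Let $x\in A^i$. By lemma~\ref{agree} there are a power $N\ge 2$ of $2$ and a class
$z\in H^{2i}(X_U,\Z_2(i))$ with image $Nx$, and the restriction of $z$ to $X_{\Q_2}$ is
$Ns(x)$. So the image of $z$ in $H^{2i}(\Q_2,K_N)$ is zero. By (\ref{inj}) its image in
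$H^{2i}(U,K_N)$ is zero.

Since $R^{2i-3}f_*\Z/N(i)=0$, the sequence $0\to\Z/2\to\Z/2N\to\Z/N\to 0$ still gives an
exact triangle $K_2\to K_{2N}\to K_N$ after truncation. Hence the image of $z$ in
$H^{2i}(U,K_{2N})$ comes from some $y\in H^{2i}(U,K_2)$. The induced map $A^i/2\to A^i/2N$
is multiplication by $N$, which is injective. So $y$ maps to the class of $x$ in $A^i/2$,
and this class is killed by $d_3$.
\end{proo}

\section{Real points}

Let $G={\rm Gal}(\C/\R)$. The real locus is governed by the multiplicative spectral sequence
\begin{equation} \label{borel}
E_2^{a,b}=H^a(G,H^b(X_\C,\F_2))\Rightarrow H^{a+b}(X_\R,\F_2).
\end{equation}
Indeed, the abutment is the equivariant cohomology of $X(\C)$ by \cite{Co}, so the
localization theorem gives
\begin{equation} \label{loc}
H^n(X_\R,\F_2)\simeq\bigoplus_q H^q(X(\R),\F_2) \qquad\mbox{for } n>2d.
\end{equation}
The Smith-Thom inequality $\dim H^*(X(\R),\F_2)\le\dim H^*(X(\C),\F_2)$ follows, and
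$X_\R$ is called \emph{maximal} when equality holds. This happens if $G$ acts trivially
on $H^*(X_\C,\F_2)$ and (\ref{borel}) degenerates.

The following known examples show what can be expected.

\begin{exams} \label{quadrics}
\begin{trivlist}
\itemn{i} The lattice $E_7$ is even, of odd rank and of determinant $2$, so the form
$\frac12(x,x)$ defines a quadric $Q\subset\PP^6_\Z$ which is smooth over $\Z$. The form is
positive definite, so $Q(\R)$ is empty. The schemes $Q\times\PP^n$ are diagonal at $2$,
have no real point, and occur in every relative dimension $d\ge 5$.
\itemn{ii} The conic $x^2+y^2+z^2=0$ is smooth over $\Z[1/2]$ and has no real point. For this
conic the differential $d_3$ of (\ref{borel}) is not zero.
\end{trivlist}
\end{exams}

\subsection{The smallest dimension}

\begin{prop} \label{six}
If $X$ is diagonal at $2$, the differentials $d_r$ of {\rm (\ref{borel})} vanish for
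$r\le 6$.
\end{prop}

\begin{proo}
By lemma~\ref{betti} and proposition~\ref{local} we have $E_2=\bigoplus_i (A^i/2)[\rho]$,
where $\rho$ generates $H^1(G,\F_2)$. The differentials are linear over $\F_2[\rho]$, and
those of even index vanish because the odd rows are zero. It is enough to show that each
$x\in A^i$ survives to the page $E_7$ in the analogous spectral sequence with coefficients
$\Z_2(i)$, for then so does its reduction modulo $2$.

The element $d_3(x)$ lies in $H^3(G,A^{i-1}\otimes\Z_2(1))$. This group is killed by $2$, so
it injects into $H^3(G,A^{i-1}/2)$. The image of $d_3(x)$ there is zero, as we see by pulling
back proposition~\ref{global} along $\Spec\R\to U$. So $d_3(x)=0$. The element $d_5(x)$ lies
in a subquotient of $H^5(G,A^{i-2}\otimes\Z_2(2))$. This group is zero, because the degree is
odd and $G$ acts trivially on the free module $A^{i-2}\otimes\Z_2(2)$.
\end{proo}

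\begin{theo} \label{main}
Let $X$ be a nonempty connected smooth projective $\Z$-scheme of relative dimension $d$,
which is diagonal at $2$.
\begin{trivlist}
\itemn{i} If $d\le 4$, then $X_\R$ is maximal. In particular $X(\R)$ is not empty.
\itemn{ii} If $d=5$ and $X(\R)$ is empty, then $X(\C)$ has the Betti numbers of a smooth
quadric of dimension $5$.
\itemn{iii} For any $d$ and any prime $p$, the set $X(\Z_p)$ is not empty.
\end{trivlist}
Consequently, such a scheme without points in some completion of $\Q$ exists in relative
dimension $d$ if and only if $d\ge 5$.
\end{theo}

\begin{proo}
By proposition~\ref{six} we have $E_7=E_2$ in (\ref{borel}). A differential $d_r$ with
$r\ge 7$ lowers the index of the row by at least $6$. So the elements of $A^0/2$, $A^1/2$
and $A^2/2$ are permanent cycles.

(i) Let $\omega$ be the generator of $A^d/2$. As $d\le 4$ we may write $d=i+k$ with
$0\le i,k\le 2$. The group $A^i/2$ is not zero, since $h^i\ne 0$ in $A^i$. By Poincar\'e
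duality $\omega$ is the product of an element of $A^i/2$ and an element of $A^k/2$, so it is
a permanent cycle. The only case left is that of $x\in A^3/2$ when $d=4$. Write
$d_7(x)=\varepsilon\rho^7$ with $\varepsilon\in\F_2$. Since $x\omega=0$, the Leibniz rule
gives $\varepsilon\rho^7\omega=0$ in $E_7=E_2$, whence $\varepsilon=0$. The later
differentials of $x$ vanish for reasons of degree. Thus (\ref{borel}) degenerates, and
$X_\R$ is maximal by (\ref{loc}).

(ii) By (\ref{loc}) we have $E_\infty^{a,4}=0$ for $a$ large. The group
$E_7^{a,4}=\rho^a(A^2/2)$ consists of permanent cycles, and the only differential that can
reach it is $d_7:E_7^{a-7,10}\to E_7^{a,4}$. The source has dimension $1$, so
$\beta_2\le 1$. The hard Lefschetz theorem gives $1=\beta_0\le\beta_1\le\beta_2$ and
$\beta_{5-i}=\beta_i$. So $\beta_i=1$ for $0\le i\le 5$, and we conclude by lemma~\ref{betti}.

(iii) For $p$ odd, proposition~\ref{local} and the trace formula give
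$\#X(\F_p)=\sum\beta_ip^i>0$. For $p=2$, the number $\#Y(\F_2)$ is congruent modulo $2$ to
the alternating trace of Frobenius on $H^*(Y,\clO_Y)$ (\cite{SGA7}, exp.~XXII), which is $1$.
The points lift to $\Z_p$ by smoothness.

The last assertion follows from (i), (iii) and example~\ref{quadrics}(i).
\end{proo}

\begin{exam}
The theorem does not extend to all rings of integers of real number fields.
Consider the quaternion algebra over $\Q(\sqrt5)$ which is ramified exactly at the two real
places. A maximal order in it is an Azumaya algebra. Its Severi-Brauer scheme is a conic
which is smooth over the ring of integers and has no point at either real place. The step
that fails is the injectivity in (C).
\end{exam}

\subsection{Conditions on the complex fibre}

The hypothesis of theorem~\ref{main} can often be read off the complex variety $X_\C$.
Recall that a smooth projective variety over an algebraically closed field is
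\emph{universally $CH_0$-trivial} if the degree map on $CH_0$ is an isomorphism after every
extension of the ground field. Stably rational varieties have this property.

\begin{prop} \label{criteria}
The scheme $X$ is diagonal at $2$ in each of the following cases.
\begin{trivlist}
\itemn{i} An odd multiple of the diagonal of $X_\C$ is rationally equivalent to a sum of
products of cycles $\sum a_k\times b_k$. This holds for instance if $X_\C$ is cellular.
\itemn{ii} $d=3$ and $X_\C$ is universally $CH_0$-trivial.
\end{trivlist}
\end{prop}

\begin{proo}
Choose an isomorphism of fields $\C\simeq\Qb_2$. We use the action of correspondences on
Hodge cohomology in characteristic $2$ constructed in \cite{CR}.

(i) The relation is defined over a finite extension of $\Q_2$, so it specializes to a
relation of the same form on $\Yb\times\Yb$ (\cite{Fu}, \S20.3). An odd multiple of the
diagonal acts as the identity on $\bigoplus H^j(\Yb,\Omega^i)$. The image of the action of
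$a_k\times b_k$ is contained in the span of the class of $b_k$, hence in
$\bigoplus H^i(\Yb,\Omega^i)$. The result follows.

(ii) Write $h^{i,j}=\dim H^j(\Yb,\Omega^i)$. By specialization $\Yb$ is universally
$CH_0$-trivial (\cite{CTP}, \S1). It follows that $h^{i,0}=h^{0,i}=0$ for $i>0$
(\cite{To}, lemma~2.2, and \cite{CR}, prop.~3.2.2), and that $\Br(\Yb)=0$, including the
$2$-primary part (\cite{ABBB}). By Serre duality it remains to prove that $h^{1,2}=0$.

By the theorem of Fontaine and Abrashkin, $H^j(X_\C,\Omega^i)=0$ for $i\ne j$ and
$i+j\le 3$. So $\chi(X_\C,\Omega^1)=-b_2$, where $b_2$ is the second Betti number of
$X(\C)$. The Euler characteristic is constant in the family, so $h^{1,2}=h^{1,1}-b_2$.
We are reduced to showing that $h^{1,1}\le b_2$.

The sheaf $B^1$ is the cokernel of Frobenius on $\clO_{\Yb}$, so it has no cohomology, and
$C:H^1(Z^1)\to H^1(\Omega^1)$ is bijective. The map $H^1(Z^1)\to H^1(\Omega^1)$ induced by
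the inclusion is injective because $H^0(B^2)\subset H^0(\Omega^2)=0$, hence it is bijective
too. The kernel of their difference thus has dimension $h^{1,1}$ over $\F_2$. By (\ref{log})
it is a quotient of $H^1(\Yb,\nu^1)$. Since $\nu^1=\mathbb{G}_m/2$ and $\Br(\Yb)=0$, this
last group is $\Pic(\Yb)/2$.

Finally $h^{0,1}=h^{0,2}=0$, so every line bundle on $\Yb$ lifts uniquely over the ring of
Witt vectors of $\overline{\F}_2$. Therefore $\Pic(\Yb)$ embeds in the Picard group of the
geometric generic fibre, which is free of rank $b_2$ by universal $CH_0$-triviality.
This gives $h^{1,1}\le b_2$.
\end{proo}

\begin{coro} \label{coro}
Let $X$ be a smooth projective $\Z$-scheme. Assume that $X_\C$ is a stably rational
threefold, or a cellular variety of dimension at most $4$. Then $X$ has points in every
completion of $\Q$, and $X_\R$ is maximal. \hfill $\square$
\end{coro}

\begin{remas}
\begin{trivlist}
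\itemn{i} In the situation of corollary~\ref{coro}, the group $\Pic(X_{\Qb})$ is free with
trivial Galois action and $\Br(X_{\Qb})=0$. So $\Br(X_\Q)$ comes from $\Br(\Q)$, and there is
no Brauer-Manin obstruction. Colliot-Th\'el\`ene's conjecture on rational points of
rationally connected varieties then predicts that $X$ has a section. We do not prove this.
\itemn{ii} By theorem~\ref{main}, a smooth projective $\Z$-scheme of relative dimension at
most $4$ without real points would have $H^j(Y,\Omega^i)\ne 0$ for some $i\ne j$. For
$d\le 3$ this could only come from $2$-torsion in the Hodge cohomology of $X$, by the
theorem of Fontaine and Abrashkin. We do not know whether such a scheme exists.
\end{trivlist}
\end{remas}

\end{document}
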